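\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\nested}{\textsc{NestedPacking}\xspace}
\newcommand{\recycle}{\textsc{Recycle}\xspace}
\newcommand{\nextfit}{\textsc{NextFit}\xspace}
\newcommand{\E}{\mathbb{E}}

\title{Online Bin Packing of Unit Fractions with Subpolynomial Waste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In unit fractions bin packing, every item has size $1/w$ for some positive integer $w$. The problem models the allocation of channels and processors to periodic requests. If the items have total size $H$, then $\lceil H\rceil+1$ bins suffice offline. For the online problem, Bar-Noy, Ladner and Tamir gave an algorithm that uses $H+O(\sqrt H)$ bins and a lower bound of $H+\Omega(\log H)$, which left open whether the loss must be polynomial in $H$. We show that it need not be. We give a deterministic, polynomial-time online algorithm that uses $H+2^{O(\sqrt{\log H})}$ bins on every input, without any advance information. We also obtain tight bounds for two natural parameters. The optimal deterministic waste is $\pi(k)+O(\sqrt k)$ if all denominators are at most $k$, and it is proportional to the number of distinct prime factors of the bin capacity if all item sizes divide the capacity.
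\end{abstract}

\section{Introduction}

Bin packing asks for a partition of a set of items into as few bins of capacity one as possible. In the \emph{unit fractions} version, introduced by \citet{BLT07}, each item has size $1/w$ for a positive integer $w$. Such sizes arise when a shared resource serves periodic requests. A page that is broadcast once every $w$ time slots takes a fraction $1/w$ of a channel, and a unit task with period $w$ takes the same fraction of a processor.

We consider the \emph{online} problem, in which the items arrive one at a time and each must be assigned irrevocably to a bin before the next one is revealed. For arbitrary sizes, every deterministic online algorithm loses a factor of more than $1.54$ in the worst case \citep{BBDEL21}. For unit fractions, an asymptotic competitive ratio of one is attainable. The relevant measure is therefore the \emph{waste}, namely the number of bins used minus the total size $H$ of the items. Offline, $\lceil H\rceil+1$ bins always suffice \citep{BLT07}, so the waste is, up to an additive constant, the cost of not knowing the future.

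\citet{BLT07} gave an online algorithm with waste $O(\sqrt H)$, and proved that every deterministic online algorithm has waste $\Omega(\log H)$ on some inputs. To our knowledge, neither bound has been improved since they appeared in 2004. The square root reflects a simple tradeoff. Giving each denominator $w\le k$ its own bins can leave $k$ bins partially filled. Mixing the remaining items greedily can lose about $1/k$ in each of $H$ bins. The question is whether some polynomial loss of this kind is inherent in the problem.

\subsection{Contribution}

We answer this question in the negative. Our main result (Theorem~\ref{thm:main}) is a deterministic, polynomial-time online algorithm with waste
\[
2^{O(\sqrt{\log H})}=H^{o(1)}.
\]
The optimal exponent of $H$ is thus zero. We do not determine the exact order of the waste, which remains between $\log H$ and the bound above. The result is asymptotic, and its constants are very large.

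We first present a framework, called \nested, that reduces the problem to prime denominators. Its simplest version has waste at most $\pi(k)+2\sqrt k$ when all denominators are at most $k$, where $\pi(k)$ is the number of primes up to $k$. We show that the leading term is optimal for deterministic algorithms. We also prove a lower bound of $\Omega(\log H/\log\log H)$ for randomized algorithms.

We then design an algorithm for prime denominators, called \recycle. It reserves space for each denominator it sees. When too many reservations of similar size remain unused, it reassigns their space to the denominators that are currently arriving. Two difficulties arise. First, space reserved for one prime is not a whole number of slots for another, and the remainder must be made extremely small. We achieve this by adding a few much smaller reservations, for primes drawn from those whose reservations were cancelled. Second, the new reservations may themselves remain unused. We control their accumulation with a credit scheme.

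Last, we give two applications: a tight bound for item sizes that divide the bin capacity, and an algorithm for partitioning periodic tasks among processors.

\subsection{Related Work}

\citet{BLT07} introduced unit fractions bin packing as a relaxation of \emph{windows scheduling} \citep{BL03}, in which consecutive broadcasts of a page must be at most $w$ slots apart. They obtained the same $O(\sqrt H)$ additive bound for online windows scheduling. Our upper bounds concern the packing problem only. If the sizes form a divisible sequence, simple greedy algorithms are optimal \citep{CGJ87,BLT07}. The nested containers of Section~\ref{sec:nested} are in the spirit of these results and of the tree representation of schedules in \citep{BL03}.

Unit fractions have also been studied in the \emph{dynamic} model, in which items may depart. There, no deterministic online algorithm is better than $2.428$-competitive \citep{CLW08}. See \citet{MMSW26} for recent work on the two-dimensional version.

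Sublinear waste is more commonly studied for stochastic inputs. For example, the Sum-of-Squares algorithm has expected waste $O(\sqrt n)$ on $n$ items drawn from a perfectly packable discrete distribution \citep{CJKOSW06}. \citet{AKS22} divide bins into placeholders for specific item sizes, according to a packing computed from predicted frequencies. Our slots are placeholders in the same sense. We have no predictions, however, and our reservations must be revised as the input unfolds.

Concerning techniques, the use of Fourier analysis to find sums of unit fractions with a prescribed value is due to \citet{Croot03}; see also \citet{Bloom21}. From this work we take the observation that a large Fourier coefficient forces many denominators to divide integers in one short interval. We also use the maximum-determinant construction of a barycentric spanner \citep{AK08}. All the statements that we need are proved below.

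\section{Online Packing of Unit Fractions: Model and Notation}

An item of \emph{type} $w$ has size $1/w$. The input is a finite sequence of items, and $H$ denotes their total size. The algorithm knows neither $H$ nor the length of the sequence. The waste of a packing is the total free space in its bins, so the number of bins equals $H$ plus the waste. The algorithm \nextfit places each item in the most recently opened bin if it fits, and opens a new bin otherwise.

Logarithms are in base 2. For an integer $w\ge2$, we denote by $\nu(w)$ its smallest prime factor. For a real $x$, we write $\|x\|$ for its distance to the nearest integer, and $e(x)=e^{2\pi i x}$. For an integer $\xi$ and a prime $p$, we denote by $d_p(\xi)$ the integer in $(-p/2,p/2]$ that is congruent to $\xi$ modulo $p$. Thus $\|\xi/p\|=|d_p(\xi)|/p$.

\section{Nested Packing}\label{sec:nested}

In this section, we reduce the problem to prime types. A \emph{container of type $g$} is a region of capacity $1/g$, and a container of type 1 is a bin. An \emph{object of type $w$} is an item or a container of type $w$. An object of type $w\ge2$ will always be placed in a container of type $g=w/\nu(w)$. It occupies a fraction $1/\nu(w)$ of that container, so after rescaling it is an item of prime type.

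\nested is specified by a partition of the primes into \emph{groups}, and by a \emph{base algorithm} for each group. The base algorithm packs online the items whose types belong to its group, and opens at most one bin per item. For each integer $g\ge1$ and each group $\Gamma$, we run a separate copy of the base algorithm, called copy $(g,\Gamma)$, whose bins are containers of type $g$.

An item of type 1 receives its own bin. An object of type $w\ge2$ is passed, as an item of type $\nu(w)$, to the copy $(w/\nu(w),\Gamma)$ with $\nu(w)\in\Gamma$. If this copy opens a new container, and that container is not a bin, then the container is placed recursively by the same rule.

\begin{example}
Suppose that the first item has type 30. It is placed in a new container of type 15, which is placed in a new container of type 5, which is placed in a new bin. A later item of type 25 requires a container of type 5, and that container may share the same bin.
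\end{example}

\subsection{Analysis of \nested}

\begin{lemma}\label{lem:nested}
Let $f_{g,\Gamma}$ be the waste of copy $(g,\Gamma)$, measured in units of its own bin capacity. Then \nested has waste $\sum_{g,\Gamma}f_{g,\Gamma}/g$. Moreover, the type of every object divides the type of some input item, and each copy receives at most one object per input item.
\end{lemma}

\begin{proof}
Items of type 1 create no waste, so we ignore them. The quantity $f_{g,\Gamma}/g$ is the total capacity of the containers opened by copy $(g,\Gamma)$, minus the total size of the objects that it receives. In the sum over all copies, each container that is not a bin appears once with each sign. What remains is the number of bins minus the total size of the items. For the second statement, an input item triggers a chain of objects, in which each type is a proper divisor of the previous one.
\end{proof}

\begin{theorem}\label{thm:simple}
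Suppose that each group consists of one prime and that the base algorithm is \nextfit. If all item types are at most $k$, then \nested has waste at most $\pi(k)+2\sqrt k$.
\end{theorem}

\begin{proof}
Each copy receives items of a single type, so all its bins except the last are full, and its waste is less than 1. Each copy that is used corresponds to a distinct type $w\in[2,k]$, with $g=w/\nu(w)$. By Lemma~\ref{lem:nested}, the waste is at most $\sum_{w=2}^k\nu(w)/w$. A prime contributes 1 to this sum, and a composite $w$ contributes at most $w^{-1/2}$.
\end{proof}

The next result shows that one partially filled bin per prime is unavoidable on sufficiently long inputs.

\begin{theorem}\label{thm:lower}
Let $\mathcal P$ be a set of $s\ge 1$ primes, with maximum $k$ and product $P$. Consider inputs with types in $\mathcal P$ and total size at most $ks^2P$.
\begin{itemize}
\item[(i)] Every deterministic online algorithm has waste at least $\sum_{p\in\mathcal P}(1-1/p)$ on some such input.
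\item[(ii)] Every randomized online algorithm has expected waste at least $s/8$ on some such input.
\end{itemize}
\end{theorem}

\begin{proof}
Call a bin \emph{mixed} if it contains two different types, and \emph{pure} otherwise. A mixed bin is never full. Indeed, if $\sum_p a_p/p=1$, then multiplying by $P$ and reducing modulo $p$ shows that $p$ divides $a_p$ for every $p$, so only one $a_p$ is nonzero. Hence a mixed bin has free space at least $1/P$. A bin holds at most $k$ items, so if $m$ items lie in mixed bins, the waste is at least $m/(kP)$. Note that $m$ never decreases.

The input consists of at most $B=ksP$ rounds. In each round we present $y_p\in\{1,\dots,p\}$ items of each type $p$, for a total size of at most $s$. Let $x_p$ be the number of items of type $p$ in pure bins at the start of the round. If $m$ does not increase during the round, then the pure bins hold $x_p+y_p$ items of type $p$ at its end. The waste is then at least
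\[
Z=\sum_{p\in\mathcal P}\frac{(-x_p-y_p)\bmod p}{p}.
\]

For (i), choose $y_p$ such that $x_p+y_p\equiv1\pmod p$. If $m$ does not increase in some round, we stop, and the waste is at least $\sum_p(1-1/p)$. Otherwise $m\ge B$ after $B$ rounds, and the waste is at least $s$.

For (ii), choose all the $y_p$ independently and uniformly. In every round, $Z\le s$ and $\E[Z]=\sum_p(p-1)/(2p)\ge s/4$. If in some round $m$ increases with probability at most $1/8$, then the expected waste after that round is at least $s/4-s/8$. Otherwise $\E[m]\ge B/8$ after $B$ rounds, and the expected waste is again at least $s/8$. In both cases, averaging over the $y_p$ yields a fixed input.
\end{proof}

Let $\mathcal P$ consist of all primes up to $k$. Then $P\le4^k$, $\pi(k)=\Omega(k/\log k)$ and $\sum_{p\le k}1/p=O(\sqrt k)$. We obtain the following corollary.

\begin{corollary}
The optimal worst-case waste of a deterministic online algorithm for types at most $k$ is $\pi(k)+O(\sqrt k)$. Furthermore, for all large $H$, every randomized online algorithm has expected waste $\Omega(\log H/\log\log H)$ on some input of total size at most $H$.
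\end{corollary}

The inputs of Theorem~\ref{thm:lower} may be exponentially long. On shorter inputs, an algorithm can afford mixed bins, provided that they are very nearly full. We show next how to produce such bins online.

\section{Recycling Reserved Space}\label{sec:recycle}

In this section, we describe a base algorithm for large groups of primes. Fix an integer $J\ge128$, and define
\[
G=2^J,\qquad N=G^J=2^{J^2},\qquad t=5J^2.
\]
The choice $J\ge128$ ensures that
\begin{equation}\label{eq:G}
G>64t^6.
\end{equation}
Let $K$ be a power of two with $2\le K\le N$, and let $\Gamma_K$ be the set of primes in $[K,2K)$. The algorithm \recycle serves a sequence of at most $N^2$ items with types in $\Gamma_K$.

A \emph{block} is a set of $a\ge1$ empty slots of size $1/p$, all in one bin, that are reserved for items of type $p$. We say that $p$ \emph{owns} the block. The block has \emph{class} $u$ if $G^u\le a<G^{u+1}$. We have $a\le p<2K$, and both $G^u$ and $K$ are powers of two. Hence every nonempty class satisfies
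\begin{equation}\label{eq:class}
G^u\le K,\qquad\text{and in particular}\qquad u\le J.
\end{equation}

The basic operation of the algorithm is an \emph{exchange}, which converts the space of a block into a block for another prime, along with a few blocks of lower classes. It relies on the following lemma, which we prove in Section~\ref{sec:exchange}.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $u\ge2$ be an integer with $G^u\le K$. Let $q\in\Gamma_K$, let $S\subseteq\Gamma_K$ with $|S|\ge K/G^{u-1}$, and let $r\ge G^u/(2K)$. Then there are integers $b\ge1$ and $a_p\ge0$, for $p\in S$, such that
\begin{itemize}
\item[(i)] $0\le r-b/q-\sum_{p\in S}a_p/p\le 2/N^2$;
\item[(ii)] at most $t$ of the $a_p$ are nonzero, and all are less than $G^u$;
\item[(iii)] at most $24J/u$ of the $a_p$ are at least $G^{u/2}$.
\end{itemize}
\end{lemma}

\begin{example}
The following small instance illustrates the operation, though not the parameters of the lemma. Suppose that type 17 owns five unused slots, and that an item of type 29 arrives. Converting this space into eight slots of type 29 loses $9/493$. Converting it into seven slots of type 29 and one slot of type 19 loses only
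\[
\frac5{17}-\frac7{29}-\frac1{19}=\frac1{9367}.
\]
In return, the algorithm must now wait for an item of type 19, which may never arrive.
\end{example}

To limit the number of blocks that wait for the same prime, we give each block of class $u$ a \emph{weight} $W_u$, where
\[
W_0=1,\qquad W_u=\frac{400J}{u}\,W_{u-1}\quad(1\le u\le J).
\]
Note that $W_u\ge400W_{u-1}$, and that every weight is at most
\begin{equation}\label{eq:W}
W_J=\frac{(400J)^J}{J!}\le(400e)^J\le G^{11}.
\end{equation}
Each prime also has a \emph{credit}, initially zero, which pays for the blocks that it receives on behalf of other primes. Last, let $n_u=4KG^{12-u}$, which is a positive integer for every nonempty class $u$. This is the number of blocks that class $u$ must accumulate before they are recycled.

\begin{algo}[\recycle]
Upon the arrival of an item of type $q$:
\begin{enumerate}
\item If $q$ owns a block, go to Step 5.
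\item If there is no spare region, and some class $u\ge2$ contains at least $n_u$ blocks, start a \emph{round of class $u$}. Cancel $n_u$ blocks of this class, and declare the space of each one a \emph{spare region}. Reset the credit of every prime to $W_u/2$ times the number of its blocks that were just cancelled.
\item If there is a spare region, let $r$ be its size, let $u$ be the class of the current round, and let $S$ be the set of primes with credit at least $W_{u-1}$. Apply Lemma~\ref{lem:exchange} and divide the region as follows.
\begin{itemize}
\item Give $q$ a \emph{main} block of $b$ slots.
\item Give each $p$ with $a_p>0$ an \emph{auxiliary} block of $a_p$ slots, and subtract the weight of this block from the credit of $p$.
\item Declare the rest of the region \emph{lost}.
\end{itemize}
Go to Step 5.
\item Open a new bin and give it to $q$ as a main block of $q$ slots.
\item Place the item in a slot of any block owned by $q$. Remove the slot from the block, and delete the block if it has no slots left.
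\end{enumerate}
\end{algo}

At all times, the free space of each bin is partitioned into blocks, spare regions and lost space. The packing is therefore feasible. We will verify that the hypotheses of Lemma~\ref{lem:exchange} hold whenever it is applied.

\subsection{Proof of the Exchange Lemma}\label{sec:exchange}

Fix $u,q,S$ and $r$ as in the lemma. We will choose the $a_p$ at random, and show that $q\sum_p a_p/p$ can come very close to any prescribed value modulo 1. The relevant \emph{frequencies} are the integers $\xi=jq$ with $1\le j<N^4$. They all lie in $[K,2N^5)$.

We first find a small set of primes such that no frequency is close to a multiple of each of them. Define
\[
R=\frac{K}{36J^2G^{u-1}}.
\]
From $K\ge G^u$ and~\eqref{eq:G}, we have $1\le R<K$.

\begin{lemma}\label{lem:T}
There is a set $T\subseteq S$ with $|T|\le t$ such that $\max_{p\in T}|d_p(\xi)|>R$ for every frequency~$\xi$.
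\end{lemma}

\begin{proof}
Fix a frequency $\xi$. If $|d_p(\xi)|\le R$, then $p$ divides an integer in $[\xi-R,\xi+R]$. There are at most $3R$ such integers. Each of them is positive and at most $N^6$, so it has at most $6J^2$ distinct prime factors. Thus at most $18J^2R\le|S|/2$ primes satisfy $|d_p(\xi)|\le R$.

By averaging, for any set of frequencies there is a prime $p\in S$ such that $|d_p(\xi)|>R$ for at least half of them. We add this prime to $T$ and repeat with the remaining frequencies. There are fewer than $N^4$ frequencies, so none remains after $4J^2\le t$ steps.
\end{proof}

Next, we show that only a few primes of $T$ need many slots. Define
\[
A_0=\left\lceil\frac{G^u}{4t^2}\right\rceil,\qquad A_1=\left\lceil\frac{G^{u/2}}{4t^2}\right\rceil .
\]

\begin{lemma}\label{lem:T0}
There is a set $T_0\subseteq T$ with $|T_0|\le24J/u$ that has the following property. Let $A_p=A_0$ for $p\in T_0$, and $A_p=A_1$ for $p\in T\setminus T_0$. Then for every frequency $\xi$ there is $p\in T$ with $|d_p(\xi)|\ge2K/A_p$.
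\end{lemma}

\begin{proof}
Let $Y$ be the set of frequencies $\xi$ such that $|d_p(\xi)|<2K/A_1$ for all $p\in T$. Since $A_0\ge A_1$, the frequencies outside $Y$ satisfy the claim for any choice of $T_0$. If $Y$ is empty, we take $T_0=\emptyset$. Otherwise, write $d(\xi)=(d_p(\xi))_{p\in T}$, and let $d(\xi_1),\dots,d(\xi_\rho)$, with $\xi_i\in Y$, be a basis of the real span of $\{d(\xi):\xi\in Y\}$. Note that $1\le\rho\le t$.

We first bound $\rho$. Suppose that $\sum_i c_i\xi_i=0$ for integers $c_i$ with $|c_i|<G^{u/4}$. Then, for each $p\in T$, the integer $\sum_i c_id_p(\xi_i)$ is divisible by $p$. Its absolute value is at most
\[
t\cdot G^{u/4}\cdot\frac{8t^2K}{G^{u/2}}\le\frac{8t^3K}{G^{1/2}}<K\le p,
\]
where we used $u\ge2$ and~\eqref{eq:G}. Hence $\sum_ic_id(\xi_i)=0$, and by independence all $c_i$ are zero. It follows that the sums $\sum_ic_i\xi_i$, over integers $0\le c_i<G^{u/4}$, are pairwise distinct. There are at least $G^{u\rho/4}$ of them. Since $G^u\le N$, they all lie in $[0,2tN^{21/4}]$, which contains at most $N^6=G^{6J}$ integers. Therefore $\rho\le24J/u$.

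Now consider the matrix with rows $d(\xi_1),\dots,d(\xi_\rho)$. Let $T_0$ index $\rho$ columns whose determinant has maximum absolute value. By Cramer's rule, every column is a linear combination of these columns, with coefficients in $[-1,1]$. The same relations hold among the coordinates of any vector in the row space. Thus, for every $\xi\in Y$,
\begin{align*}
\max_{p\in T_0}|d_p(\xi)|
&\ge\frac1t\max_{p\in T}|d_p(\xi)| \tag{$\rho\le t$}\\
&>\frac{K}{36t^2G^{u-1}} \tag{Lemma~\ref{lem:T} and $J^2\le t$}\\
&\ge\frac{8t^2K}{G^u}\ \ge\ \frac{2K}{A_0}, \tag{$G\ge288t^4$}
\end{align*}
which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For each $p\in T$, independently, let $a_p$ be the sum of $t$ independent uniform random variables on $\{0,\dots,A_p-1\}$. For $p\in S\setminus T$, let $a_p=0$. Every outcome satisfies
\[
a_p\le t(A_p-1)<\frac{G^u}{4t}\quad(p\in T),\qquad a_p<G^{u/2}\quad(p\notin T_0).
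\]
Hence (ii) and (iii) always hold, and
\begin{equation}\label{eq:half}
\sum_p\frac{a_p}{p}\le\frac{G^u}{4K}.
\end{equation}

Let $Z=q\sum_pa_p/p$. For $1\le j<N^4$ and $\xi=jq$, we have
\[
\E[e(jZ)]=\prod_{p\in T}\Bigl(\frac1{A_p}\sum_{a=0}^{A_p-1}e(a\xi/p)\Bigr)^{t}.
\]
Each average has modulus at most 1. For the prime given by Lemma~\ref{lem:T0}, we have $\|\xi/p\|\ge1/A_p$, so the average has modulus at most $1/(2A_p\|\xi/p\|)\le1/2$. Thus $|\E[e(jZ)]|\le2^{-t}=N^{-5}$.

Let $M=N^4$ and $\gamma=N^{-2}$, and consider the Fej\'er kernel
\[
F(x)=\sum_{|j|<M}\Bigl(1-\frac{|j|}M\Bigr)e(jx)=\frac1M\Bigl(\frac{\sin\pi Mx}{\sin\pi x}\Bigr)^2 .
\]
If $\|x\|\ge\gamma$, then $F(x)\le1/(4M\gamma^2)=1/4$. On the other hand, for $c=qr-2\gamma$, we have
\[
\E[F(Z-c)]\ge1-2MN^{-5}>1/4.
\]
Hence some outcome satisfies $\|Z-c\|<\gamma$.

Take any outcome with $\|Z-c\|\le2\gamma$, and set $b=\lfloor qr-Z\rfloor$. The fractional part of $qr-Z=2\gamma-(Z-c)$ lies in $[0,4\gamma]$. Dividing by $q\ge2$ gives (i). Last, \eqref{eq:half} and $r\ge G^u/(2K)$ imply that $qr-Z\ge qG^u/(4K)\ge1$, so $b\ge1$.
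\end{proof}

\subsection{Analysis of \recycle}

We first show that no prime accumulates too many blocks. Let $\Psi(p)$ denote the total weight of the blocks owned by $p$, and let $\kappa(p)$ denote its credit.

\begin{lemma}\label{lem:invariant}
At all times, every prime $p$ satisfies $0\le\kappa(p)\le G^{11}$ and $\Psi(p)+\kappa(p)\le2G^{11}$.
\end{lemma}

\begin{proof}
Both statements hold initially. We consider each kind of update.

When a round starts, the new credit of $p$ is half the weight of its cancelled blocks. It is thus at most $\Psi(p)/2\le G^{11}$, and the new value of $\Psi(p)+\kappa(p)$ is at most the old value of $\Psi(p)$.

A prime $q$ receives a main block only when it owns no block. By~\eqref{eq:W}, we then have $\Psi(q)\le G^{11}$, while $\kappa(q)\le G^{11}$ still holds.

An auxiliary block created in a round of class $u$ has weight at most $W_{u-1}$, by Lemma~\ref{lem:exchange}(ii), and its owner has at least this much credit. The weight is transferred from $\kappa(p)$ to $\Psi(p)$, so their sum does not change.

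Last, filling a slot cannot increase the class of a block, and hence cannot increase its weight.
\end{proof}

The next two lemmas show that the credit distributed at the start of a round lasts until its end.

\begin{lemma}\label{lem:cost}
In a round of class $u$, the auxiliary blocks of one exchange have total weight at most $W_u/8$.
\end{lemma}

\begin{proof}
At most $24J/u$ of these blocks have $G^{u/2}$ or more slots. Their total weight is at most $(24J/u)W_{u-1}=0.06\,W_u$.

There are at most $t$ other blocks, each of class at most $v=\lceil u/2\rceil-1$. The ratio $W_u/W_v$ is a product of $\lfloor u/2\rfloor+1\ge2$ factors, each of which is at least $400J/u\ge400$. Hence
\[
\frac{W_u}{W_v}\ge\frac{J^2}{u^2}\,400^{\lfloor u/2\rfloor+1}\ge\frac{J^2}{u^2}\,20^{u+1}\ge80J^2=16t.
\]
These blocks thus have total weight at most $W_u/16$, and $0.06+1/16<1/8$.
\end{proof}

\begin{lemma}\label{lem:pool}
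Whenever Step 3 performs an exchange, the hypotheses of Lemma~\ref{lem:exchange} hold.
\end{lemma}

\begin{proof}
We use induction on the number of exchanges. The spare region was a block of class $u\ge2$. Hence $r\ge G^u/(2K)$, and $G^u\le K$ by~\eqref{eq:class}. It remains to bound $|S|$.

The round began with a total credit of $n_uW_u/2$, held by at most $n_u$ primes. It has performed fewer than $n_u$ exchanges so far, which spent at most $n_uW_u/8$, by Lemma~\ref{lem:cost}. The primes outside $S$ hold at most $n_uW_{u-1}\le n_uW_u/8$. Therefore the primes in $S$ hold at least $n_uW_u/4\ge n_u/4$. By Lemma~\ref{lem:invariant},
\[
|S|\ge\frac{n_u}{4G^{11}}=\frac K{G^{u-1}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:recycle}
On any sequence of at most $N^2$ items with types in $\Gamma_K$, \recycle has waste at most $G^{14}$.
\end{theorem}

\begin{proof}
The waste increases only when a bin is opened, and then by at most 1. Consider the moment just before Step 4 opens a bin. There is no spare region, and every class $u\ge2$ contains fewer than $n_u$ blocks. The free space consists of three parts.
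\begin{itemize}
\item The blocks of a class $u\in[2,J]$ have total size at most $n_uG^{u+1}/K=4G^{13}$.
\item There are at most $K$ primes in $\Gamma_K$, and each owns at most $2G^{11}$ blocks, by Lemma~\ref{lem:invariant}. A block of class 0 or 1 has size at most $G^2/K$, so these blocks have total size at most $2G^{13}$.
\item Each item causes at most one exchange, which loses at most $2/N^2$. The lost space is thus at most 2.
\end{itemize}
The waste is therefore at most $(4J-2)G^{13}+3\le G^{14}$.
\end{proof}

We can now combine \recycle with \nested, and remove the assumption on the length of the input.

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm that packs every sequence of unit fractions of total size $H\ge2$ into at most $H+2^{O(\sqrt{\log H})}$ bins.
\end{theorem}

\begin{proof}
The algorithm works in \emph{epochs}, numbered $J=128,129,\dots$, each of which uses its own bins. Epoch $J$ has parameters $G=2^J$ and $N=2^{J^2}$. It serves items as long as their total size within the epoch is at most $N$. The first item that would exceed this bound starts the next epoch.

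Within an epoch, the items of type greater than $N$ are packed separately by \nextfit. Each of their bins, except the last, has free space less than $1/N$. There are at most $2N$ such bins, so these items create waste at most 3.

The other items have size at least $1/N$, so there are at most $N^2$ of them. We pack them using \nested, with groups $\Gamma_2,\Gamma_4,\Gamma_8,\dots$ and with \recycle as the base algorithm. By Lemma~\ref{lem:nested}, only copies $(g,\Gamma_K)$ with $g,K\le N$ are used, and each receives at most $N^2$ objects. There are $J^2$ possible values of $K$. By Lemma~\ref{lem:nested} and Theorem~\ref{thm:recycle}, the waste of the epoch is at most
\[
3+J^2G^{14}\sum_{g=1}^N\frac1g\le3+J^4G^{14}\le G^{15}=2^{15J}.
\]

If an epoch $J>128$ is reached, then $H>2^{(J-1)^2}$. Hence the last epoch has index $J^*\le\max\{128,\,1+\sqrt{\log H}\}$. The total waste is at most $\sum_{J\le J^*}2^{15J}\le2^{15J^*+1}$, which concludes the proof.
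\end{proof}

\paragraph{Time complexity.}
In the first epoch $N$ is a constant. In every later epoch, $N\le 2^{2(J-1)^2}\le n^2$, where $n$ is the number of items seen so far. The only step that requires explanation is the exchange, and it can be computed in time polynomial in $N$. The set $T$ is built greedily from fewer than $N^4$ frequencies. The set $T_0$ is found by examining the at most $2^{t}=N^5$ subsets of $T$.

To find the $a_p$, we round each possible term $qa_p/p$, with $p\in T$ and $0\le a_p\le t(A_p-1)$, to the nearest multiple of $\gamma/t$. This changes $Z$ by at most $\gamma/2$. Dynamic programming over the $tN^2$ such multiples modulo 1 then finds an outcome whose rounded sum is within $3\gamma/2$ of $c$ modulo 1. This outcome satisfies $\|Z-c\|\le2\gamma$, which is all that the proof of Lemma~\ref{lem:exchange} requires. The algorithm of Theorem~\ref{thm:main} thus runs in time polynomial in the length of the input.

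\section{Applications \& Extensions}

\subsection{Item Sizes that Divide the Capacity}

Suppose that bins have an integer capacity $C\ge2$, and that every item size is a divisor of $C$. After rescaling, the types are divisors of $C$. They need not form a divisible sequence. In this setting we can determine the optimal waste, measured in bins, up to a constant factor.

\begin{theorem}
Let $s$ be the number of distinct prime factors of $C$. There is a deterministic online algorithm with waste at most $6s$ on every input whose sizes divide $C$. Every online algorithm, even a randomized one, has expected waste at least $s/8$ on some such input.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}(ii), applied to the prime factors $p_1<\dots<p_s$ of $C$. For the upper bound we use the algorithm of Theorem~\ref{thm:simple}. All object types divide $C$, so the waste is at most
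\[
\sum_{w\mid C,\ w>1}\frac{\nu(w)}w\le\sum_{i=1}^s\ \prod_{j=i}^s\frac{p_j}{p_j-1}.
\]
Here we used that if $\nu(w)=p_i$, then all prime factors of $w/p_i$ are among $p_i,\dots,p_s$. For $j\ge2$ we have $p_j\ge2j-1$, and thus
\[
\frac{p_j}{p_j-1}\le\frac{2j-1}{2j-2}\le\sqrt{\frac{2j-1}{2j-3}}.
\]
The $i$-th product is therefore at most $\sqrt{2s/(i-1)}$ for $i\ge2$, and at most $2\sqrt{2s}$ for $i=1$. The sum is at most $\sqrt{2s}\,(2+2\sqrt s)<6s$.
\end{proof}

\subsection{Partitioned Scheduling of Periodic Tasks}

Consider tasks with unit execution time and integer periods. A task of period $w$ releases a job every $w$ time units, and each job must finish before the next one is released. The tasks arrive online, and each must be assigned permanently to one processor. \citet{LL73} proved that the earliest-deadline-first rule meets all deadlines on a processor if and only if the utilizations $1/w$ of its tasks sum to at most 1. Theorem~\ref{thm:main} therefore gives the following result.

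\begin{corollary}
Periodic unit tasks with integer periods and total utilization $H\ge2$ can be assigned online to $H+2^{O(\sqrt{\log H})}$ processors, without migration, so that all deadlines are met.
\end{corollary}

\section{Conclusion}

We showed that unit fractions can be packed online with waste $H^{o(1)}$, so the polynomial loss of previous algorithms is avoidable. We also determined the optimal waste as a function of the largest denominator, up to lower-order terms, and as a function of the capacity when the sizes divide it, up to a constant factor.

The main remaining question is whether the waste can be made polylogarithmic in $H$. Our bound balances two losses. One is polynomial in the ratio $G$ between consecutive classes. The other is exponential in the number of classes, because an exchange may create several blocks in the next lower class. An improvement along these lines would require an exchange that creates fewer large blocks. It would also be interesting to prove a superlogarithmic lower bound, and to find an algorithm with constants small enough for practical use.

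\end{document}
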